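# Multiplicative Optimism for Constant Regret in Quantum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an uncoupled learning rule for general-sum quantum games, Multiplicatively Optimistic Matrix Weights (MOMW). When $n$ players submit $d$-dimensional quantum states under full-information self-play, each has external regret at most $8\sqrt n\max\{1,\log d\}$ at every horizon. The bound is therefore linear in the number of qubits. An $O(\sqrt n\log d)$ bound also holds when strategies are quantum channels answering questions of any dimension, provided the referee's state is separable across players. For arbitrarily entangled questions we obtain $4nd^2$. The rule adapts the multiplicative optimism of Soleymani and Piliouras, with an analysis that needs neither commutativity nor multiplicative stability. A safeguard preserves $\sqrt T$-type regret against adversaries.

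## 1 Introduction

In a quantum game, players hand quantum systems to a referee, who measures them jointly and pays according to the outcome. The model extends normal-form games and underlies quantum proof systems with competing provers (Gutoski and Watrous, 2007; Jain and Watrous, 2009). We ask how quickly independent learners in such a game reach an equilibrium when each observes only its own utilities.

Approximating a Nash equilibrium is PPAD-complete in quantum games, as it is classically (Bostanci and Watrous, 2022). The natural target for decentralized learning is instead a *quantum coarse correlated equilibrium*, in which no player gains by committing to a fixed strategy. If every player has external regret at most $R$ after $T$ rounds, the average play is such an equilibrium up to error $R/T$ (Lin et al., 2024).

Two parameters govern the quality of a regret bound. The first is the horizon, since regret independent of $T$ gives convergence at rate $1/T$. The second is the dimension. A player with $q$ qubits has $d=2^q$, so a bound polynomial in $d$ says nothing for exponentially many rounds.

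Matrix multiplicative weights has the desired dependence on the dimension, with regret $O(\sqrt{T\log d})$ against any utility sequence (Tsuda et al., 2005; Arora and Kale, 2007). For two-player zero-sum quantum games, Vasconcelos et al. (2025) used optimism to obtain duality gap $O(\log d/T)$. That result controls the sum of the two regrets. In a general-sum game such a bound is insufficient, because one player's negative regret can hide another's positive regret.

Individual guarantees can be imported from methods for general convex strategy sets. The argument of Syrgkanis et al. (2015) gives regret of order $T^{1/4}$. The lifted algorithm of Farina et al. (2022) gives $\log T$, multiplied by a polynomial in the dimension. Cautious Optimism (Soleymani et al., 2025a,b) slows a learner whose regret is very negative, and also gives $\log T$.

For classical finite games, the horizon was recently removed by Liu et al. (2026) and Abbadi et al. (2026) through high-order prediction. Soleymani and Piliouras (2026) obtained $O(\sqrt n\log d)$ with a one-step rule, Multiplicatively Optimistic Regret Matching (MORM). Their rule multiplies each action's weight by a correction formed from the last observation. Its analysis compares these weights one coordinate at a time. Density matrices have no common coordinates, and the corresponding matrix comparison is false. For channels there is a further obstacle, since reweighting and normalizing does not preserve the channel constraints.

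> *Can uncoupled learners in a general-sum quantum game have individual regret that is **independent of the horizon** and only **linear in the number of qubits**?*

| Method | Individual regret in self-play | Scope |
|---|---|---|
| Matrix multiplicative weights (Lin et al., 2024) | $O(\sqrt{T\log d})$ | states |
| Optimistic FTRL (Syrgkanis et al., 2015) | $O(\sqrt n\log d\,T^{1/4})$ | states† |
| LRL-OFTRL (Farina et al., 2022) | $O(n\,\mathrm{poly}(d)\log T)$ | states† |
| Cautious Optimism (Soleymani et al., 2025b) | $O(n\,\Gamma\log T)$ | states† |
| MORM (Soleymani and Piliouras, 2026) | $O(\sqrt n\log d)$ | classical games |
| **MOMW (Theorem 2.1)** | $O(\sqrt n\log d)$ | states; channels with a separable referee |
| **MOMW (Theorem 2.2)** | $O(nd^2)$ | channels with any referee |

*Table 1. Here $d$ bounds the dimension of a player's answer. † marks the specialization of a general argument to density matrices. The factor $\Gamma$ depends on the regularizer.*

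We show that they can. When strategies are states, MOMW satisfies
$$\mathrm{Reg}_{i,T}\le 8\sqrt n\,\max\{1,\log d\}\qquad\text{for all players } i \text{ and all } T\ge1 .$$
To our knowledge, this is the first regret bound for general-sum quantum games that is both independent of the horizon and logarithmic in the dimension.

The bound depends on a strategy set only through the range of its von Neumann entropy. It therefore covers channels, measurements and energy constraints, and does not grow with the dimension of the questions. The logarithmic bound does require that the referee's state be separable across players. Without this assumption our bound is still independent of the horizon and the question dimension, but it is polynomial in $d$.

The central idea comes from MORM. As a MORM player's regret becomes negative, its weights grow less sensitive to the accumulated history, while its multiplicative correction keeps the same strength. We build this asymmetry into a Gibbs state: the history is divided by an increasing counter, and the last observation is not. We also follow MORM in bounding movement by a nonnegative potential, and in measuring movement by a quantity that adds across players.

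What is new is the way movement is bounded. We replace the curvature and stability estimates by two comparisons between consecutive maximizers, and we raise the counter in gradual ramps whose costs are summable. The resulting argument uses only convexity.

Section 2 states the model, the rule and the guarantees. Section 3 outlines the argument, and Section 4 proves the self-play bounds. The appendices discuss related work, verify the properties of the regularizers, treat entangled questions, and give the adversarial safeguard.

## 2 Multiplicatively Optimistic Matrix Weights and Its Guarantees

### 2.1 Quantum Games and Uncoupled Learning

All Hilbert spaces are finite-dimensional, and logarithms are natural. We write $S(\rho)=-\operatorname{tr}\rho\log\rho$ and $D(\rho\|\sigma)=\operatorname{tr}\rho(\log\rho-\log\sigma)$.

A referee prepares a state $\omega$ on $X_1\otimes\cdots\otimes X_n\otimes M$, keeps $M$, and sends the question $X_i$ to player $i$. The player applies a channel $\Lambda_i$ from $X_i$ to an answer space $Y_i$, where $\dim Y_i\le d$ and $d\ge2$. The channel belongs to a nonempty compact convex set $\mathcal C_i$, for instance the set of all channels. Player $i$ receives
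$$\mathcal U_i(\Lambda_1,\dots,\Lambda_n)=\operatorname{tr}\big[R_i\,(\Lambda_1\otimes\cdots\otimes\Lambda_n\otimes\mathrm{id}_M)(\omega)\big],\qquad 0\preceq R_i\preceq I .$$
Let $\omega_i$ be the marginal of $\omega$ on $X_i$. Restricting $X_i$ to its support, we assume $\omega_i\succ0$.

In a **state game**, $M$ and every $X_i$ are one-dimensional. A strategy is then a density matrix $\rho_i$, and $\mathcal U_i=\operatorname{tr}[R_i(\rho_1\otimes\cdots\otimes\rho_n)]$.

More generally, the referee is **separable** if $M=M_1\otimes\cdots\otimes M_n$ and
$$\omega=\sum_s p_s\,\omega_{1,s}\otimes\cdots\otimes\omega_{n,s} \tag{2.1}$$
for a probability vector $p$ and states $\omega_{i,s}$ on $X_i\otimes M_i$. This includes state games and Bayesian games with arbitrarily correlated classical types. It also allows each question to be entangled with the referee's memory.

In round $t$, the players simultaneously choose $\Lambda_{i,t}\in\mathcal C_i$. Player $i$ then observes the affine function
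$$\nu_{i,t}(\Lambda)=\mathcal U_i(\Lambda,\Lambda_{-i,t}),\qquad \Lambda\in\mathcal C_i .$$
Besides these observations, it knows only $\mathcal C_i$, $\omega_i$ and the public parameters. Define
$$u_{i,t}=\nu_{i,t}-\nu_{i,t}(\Lambda_{i,t}),\qquad u_{i,0}=0,\qquad U_{i,t}=\sum_{r<t}u_{i,r}.$$
The external regret is $\mathrm{Reg}_{i,T}=\max_{\Lambda\in\mathcal C_i}U_{i,T+1}(\Lambda)$. It may be negative.

### 2.2 The Uncoupled Learning Update of MOMW

Fix a purification $\varphi_i$ of $\omega_i$ on $X_i\otimes X_i'$, and represent a channel by the state $\rho_\Lambda=(\Lambda\otimes\mathrm{id})(\varphi_i)$. The **entropic regularizer** is
$$h_i(\Lambda)=\max_{\Lambda'\in\mathcal C_i}S(\rho_{\Lambda'})-S(\rho_\Lambda). \tag{2.2}$$

> **Algorithm 1: MOMW for player $i$.**
>
> *Input:* a regularizer $h_i:\mathcal C_i\to[0,c]$ with $c\ge1$, and a rate $0<\eta\le1$.
>
> Set $\beta_{i,1}=2$. For $t=1,2,\dots$:
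>
> 1. Play $\displaystyle\Lambda_{i,t}=\operatorname*{argmax}_{\Lambda\in\mathcal C_i}\Big\{U_{i,t}(\Lambda)+\beta_{i,t}\,u_{i,t-1}(\Lambda)-\frac{\beta_{i,t}}{\eta}\,h_i(\Lambda)\Big\}$.
> 2. Observe $\nu_{i,t}$ and form $u_{i,t}$, $U_{i,t+1}$ and $\mathrm{Reg}_{i,t}$.
> 3. If $\beta_{i,t}$ is not a power of two, or if $\mathrm{Reg}_{i,t}<-2c\beta_{i,t}/\eta$, set $\beta_{i,t+1}=\beta_{i,t}+1$. Otherwise set $\beta_{i,t+1}=\beta_{i,t}$.

**Explicit implementation.** In a state game where all states are allowed, $\nu_{i,t}(\rho)=\operatorname{tr}(N_{i,t}\rho)$ for an observed matrix $N_{i,t}$. With $N_{i,0}=0$, Step 1 becomes
$$\rho_{i,t}\ \propto\ \exp\Big(\frac{\eta}{\beta_{i,t}}\sum_{r<t}N_{i,r}+\eta N_{i,t-1}\Big). \tag{2.3}$$
A round costs one matrix exponential and one largest-eigenvalue computation. For general $\mathcal C_i$, it costs one concave maximization and one linear maximization over $\mathcal C_i$.

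### 2.3 Regret and Equilibrium Guarantees

**Theorem 2.1 (Regret bounds for MOMW).** *Suppose the referee is separable. Let every player run Algorithm 1 with the regularizer (2.2), a common bound $c\ge1$ on its values, and $\eta=1/(3\sqrt n)$. Then for every player $i$ and every $T\ge1$,*
$$\mathrm{Reg}_{i,T}\le 8\sqrt n\,c .$$
*One may always take $c=2\log d$. In a state game one may take $c=\max\{1,\log d\}$.*

*The safeguard of Appendix D leaves this self-play run unchanged. Against any adaptive sequence $\nu_{i,t}(\Lambda)=\operatorname{tr}(N_t\rho_\Lambda)$ with $0\preceq N_t\preceq I$, it guarantees $\mathrm{Reg}_{i,T}\le8\sqrt n\,c+1+2\sqrt{cT}$.*

**Theorem 2.2 (Entangled questions).** *Let $\omega$ be arbitrary. If every player runs Algorithm 1 with the quadratic regularizer of Appendix C, $c=d/2$ and $\eta=1/(3nd)$, then $\mathrm{Reg}_{i,T}\le4nd^2$ for all $i$ and $T$.*

The entropy range can be much smaller than $\log d$.

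**Corollary 2.3 (Dimension-free bounds).**

1. *In a state game with $\mathcal C_i=\{\rho:\sum_{k\ge0}k\langle k|\rho|k\rangle\le E\}$, MOMW achieves regret at most $8\sqrt n\,(1+\log(1+E))$, for every $d$.*
2. *Suppose a separable referee keeps each $X_i$ and uses it in a separate interview with player $i$, following a procedure known to that player. Each interview has any number of turns and exchanges at most $q\ge1$ qubits in total. Afterwards the referee measures all its registers jointly. Then MOMW achieves regret at most $8\sqrt n\,q$.*

**Corollary 2.4 (Coarse correlated equilibrium).** *Under Theorem 2.1, draw $t$ uniformly from $\{1,\dots,T\}$ and play $(\Lambda_{1,t},\dots,\Lambda_{n,t})$. No player gains more than $8\sqrt n\,c/T$ by using a fixed strategy instead. In a state game, $\frac1T\sum_t\bigotimes_i\rho_{i,t}$ is thus a separable $\varepsilon$-approximate quantum coarse correlated equilibrium after $O(\sqrt n\log d/\varepsilon)$ rounds.*

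## 3 Proof Overview

This section is informal, and the proofs do not rely on it. We fix a player and drop its index.

### 3.1 The Loss of Multiplicative Stability

The analysis of MORM uses the fact that a small change in cumulative utility changes every weight by a factor close to one. Matrices behave differently. Let $A=\operatorname{diag}(0,-B)$, and let $V$ have zero diagonal and off-diagonal entries $\eta$. The second diagonal entry of $e^A$ is $e^{-B}$. For large $B$, that of $e^{A+V}$ is of order $\eta^2/B^2$, because the top eigenvector rotates. The ratio is unbounded. The same rotation affects the power weights of MORM, which decay faster than $B^{-2}$.

### 3.2 A Correction of Fixed Strength

When the matrices commute, (2.3) multiplies the weights $\exp(\eta U_t/\beta_t)$ by $\exp(\eta u_{t-1})\approx1+\eta u_{t-1}$. As in MORM, this correction does not weaken when the learner slows down.

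To see what this buys, hold $\beta$ fixed and ignore prediction errors. Let $a_t=u_t(\Lambda_{t+1})$ be the improvement of the next strategy on the current utility. Comparing consecutive maximizers gives two facts.

- The movement, measured in relative entropy, is at most $(\eta/\beta)\,a_t$.
- The regularized cumulative advantage of the played strategy falls by at least $(\beta-1)\,a_t$.

This advantage can fall by about $c\beta/\eta$ before the counter doubles. The total movement at level $\beta$ is therefore about $c/\beta$, which is summable over $\beta=2,4,8,\dots$. If the correction were scaled down together with the history, the factor $\beta-1$ would be a constant. The same estimate would then allow movement $c$ at every level, and $c\log T$ in total.

### 3.3 Raising the Counter Gradually

Doubling $\beta$ in one round can move a Gibbs state by a constant amount, which would bring back $\log T$. Algorithm 1 instead spreads the doubling over $\beta$ consecutive rounds. The extra movement in each round is a difference of entropies divided by $\beta$. These differences telescope, so a whole ramp costs $O(c/\beta)$. No continuity estimate for the entropy is needed.

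### 3.4 Bounding Regret in Self-play

Relative entropy is additive on product states. Pinsker's inequality therefore bounds a player's squared prediction error by the sum of the opponents' movements, with no additional factor of $n$. This replaces the Hellinger product inequality of MORM and permits $\eta$ of order $1/\sqrt n$.

## 4 Analysis of MOMW

Until Section 4.4 we fix one player. Its utilities $\nu_t:\mathcal C\to[0,1]$ are arbitrary affine functions.

### 4.1 Admissible Regularizers

Call a continuous function $h:\mathcal C\to[0,c]$ **admissible** with divergence $\mathsf D:\mathcal C\times\mathcal C\to[0,\infty]$ if the following holds. For every affine $W$, the function $W-h$ has a unique maximizer $x$, and
$$(W-h)(y)\le(W-h)(x)-\mathsf D(y\|x)\qquad\text{for all }y\in\mathcal C. \tag{4.1}$$

**Lemma 4.1.** *The regularizer (2.2) is admissible with $\mathsf D(\Lambda'\|\Lambda)=D(\rho_{\Lambda'}\|\rho_\Lambda)$. Its values are at most $2\log d$, and at most $\log d$ in a state game.*

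The proof is in Appendix B. For an affine $V$, let $\|V\|_*$ be the least constant such that
$$|V(y)-V(x)|\le\|V\|_*\sqrt{2\,\mathsf D(y\|x)}$$
whenever the divergence is finite. Adding a constant to $V$ does not change $\|V\|_*$.

Write $x_t$ for the strategy played in round $t$, and set
$$\tau_t=\frac{\beta_t}{\eta},\qquad \iota_t=\beta_{t+1}-\beta_t\in\{0,1\},\qquad h_t=h(x_t),$$
$$e_t=\|u_t-u_{t-1}\|_*,\qquad m_t=\mathsf D(x_{t+1}\|x_t)+\mathsf D(x_t\|x_{t+1}).$$
We call $e_t$ the prediction error and $m_t$ the movement. The point $x_t$ maximizes $\Phi_t=U_t+\beta_tu_{t-1}-\tau_th$, so (4.1) gives
$$\Phi_t(y)\le\Phi_t(x_t)-\tau_t\,\mathsf D(y\|x_t). \tag{4.2}$$
In particular, $m_t$ is finite. We also use the centering identity $u_t(x_t)=0$.

A **ramp** starts in round $r$ if $\beta_r$ is a power of two and $\iota_r=1$. It consists of the $\beta_r$ consecutive rounds in which the counter rises to $2\beta_r$. Every round with $\iota_t=1$ lies in exactly one ramp, and the $k$th ramp starts with counter $2^k$.

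### 4.2 Regret in Terms of Prediction Errors

Let $G(U,\tau)=\max_{\mathcal C}(U-\tau h)$. Since $0\le h\le c$, this function is nonincreasing in $\tau$, and
$$G(U,\tau)\le\max_{\mathcal C}U\le G(U,\tau)+c\tau. \tag{4.3}$$

**Lemma 4.2 (One-round bound).** *Let $\beta\ge1$ and $\tau>0$, and suppose $x_t$ maximizes $U_t+\beta u_{t-1}-\tau h$. Then*
$$G(U_{t+1},\tau)\le G(U_t,\tau)+\frac{\beta e_t^2}{2\tau}.$$

*Proof.* Fix $y\in\mathcal C$ and put $\delta=\mathsf D(y\|x_t)$, which is finite by (4.1). Apply (4.1) to the objective maximized by $x_t$, and then add $\beta(u_t-u_{t-1})$. This gives
$$(U_t+\beta u_t-\tau h)(y)\le(U_t+\beta u_t-\tau h)(x_t)-\tau\delta+\beta e_t\sqrt{2\delta}\le G(U_t,\tau)+\frac{\beta^2e_t^2}{2\tau}.$$
The last step uses $u_t(x_t)=0$ and maximizes over $\delta$. Now write
$$U_{t+1}-\tau h=\Big(1-\frac1\beta\Big)(U_t-\tau h)+\frac1\beta\,(U_t+\beta u_t-\tau h),$$
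and bound each term by its maximum. ∎

The lemma shows that a large weight on the last observation is harmless as long as $\beta/\tau=\eta$ stays fixed. The growing term $c\tau_t$ in (4.3) is paid for by the negative regret that starts each ramp.

**Proposition 4.3.** *For every $T\ge1$,*
$$\mathrm{Reg}_T\le\frac{2c}{\eta}+\frac\eta2\sum_{t=1}^Te_t^2 .$$

*Proof.* Put $G_t=G(U_t,\tau_t)$. Since $\tau_{t+1}\ge\tau_t$, Lemma 4.2 gives $G_{t+1}\le G_t+\eta e_t^2/2$. By (4.3), $\mathrm{Reg}_T\le G_{T+1}+c\tau_{T+1}$.

If no ramp starts by round $T$, then $\tau_{T+1}=2/\eta$, and the claim follows from $G_1\le0$.

Otherwise let $r\le T$ be the last round in which a ramp starts. Then $\tau_{T+1}\le2\tau_r$, and Step 3 gives
$$G_{r+1}\le\mathrm{Reg}_r<-2c\tau_r\le-c\tau_{T+1}.$$
Hence $\mathrm{Reg}_T\le\frac\eta2\sum_{t=r+1}^Te_t^2$. ∎

### 4.3 A Nonnegative Potential for Strategy Movement

Define
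$$Q_t=U_t(x_t)-\tau_th_t,\qquad w_t=\frac{\eta}{\beta_t(\beta_t-1)},\qquad \Psi_t=w_tQ_t+\frac{8c}{\beta_t-1}.$$

**Lemma 4.4 (The potential).** *We have $\Psi_1\le8c$, and for every $t\ge1$,*
$$\Psi_t>0,\qquad w_t(Q_t-Q_{t+1})\le\Psi_t-\Psi_{t+1}.$$

*Proof.* We first show by induction that $\max_{\mathcal C}U_t\ge-2c\tau_t$. This holds for $U_1=0$. If $\iota_t=0$, the claim for $t+1$ follows from Step 3. If $\iota_t=1$, the left side decreases by at most $1$, while the right side decreases by $2c/\eta\ge1$.

Let $y$ maximize $U_t$. Since $\Phi_t(x_t)\ge\Phi_t(y)$,
$$Q_t\ge U_t(y)-\tau_th(y)+\beta_t\big(u_{t-1}(y)-u_{t-1}(x_t)\big)\ge-3c\tau_t-\beta_t\ge-4c\tau_t. \tag{4.4}$$
The last step uses $\beta_t=\eta\tau_t\le c\tau_t$. It follows that $\Psi_t\ge4c/(\beta_t-1)>0$. Also $Q_1\le0$, so $\Psi_1\le8c$.

If $\iota_t=0$, the remaining claim is an equality. If $\iota_t=1$, write $\beta=\beta_t$. Then
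$$\Psi_t-\Psi_{t+1}-w_t(Q_t-Q_{t+1})=\frac{2\eta\,Q_{t+1}}{(\beta-1)\beta(\beta+1)}+\frac{8c}{(\beta-1)\beta}.$$
This is nonnegative, because (4.4) gives $Q_{t+1}\ge-4c(\beta+1)/\eta$. ∎

We next make the two comparisons of Section 3.2 precise.

**Lemma 4.5 (One-round movement).** *For every $t\ge1$,*
$$\frac{m_t}{4}\le\Psi_t-\Psi_{t+1}+\frac{\iota_t\,(h_t-h_{t+1})}{2\beta_t}+\frac94\,\eta^2e_t^2 .$$

*Proof.* Put
$$a_t=u_t(x_{t+1})-u_t(x_t)=u_t(x_{t+1}),\qquad b_t=(u_t-u_{t-1})(x_{t+1})-(u_t-u_{t-1})(x_t).$$
One of the two divergences in $m_t$ is at most $m_t/2$, so $|b_t|\le e_t\sqrt{m_t}$.

*Movement is bounded by improvement.* The objectives of consecutive rounds differ by
$$\Phi_{t+1}-\Phi_t=(1+\iota_t)\,u_t+\beta_t(u_t-u_{t-1})-\frac{\iota_t}{\eta}\,h .$$
Add (4.2) for round $t$ at $y=x_{t+1}$ to (4.2) for round $t+1$ at $y=x_t$. Since $\tau_{t+1}\ge\tau_t$,
$$\tau_tm_t\le(1+\iota_t)\,a_t+\beta_tb_t+\frac{\iota_t}{\eta}(h_t-h_{t+1}).$$
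Dividing by $(1+\iota_t)\tau_t$ gives
$$\frac{m_t}{1+\iota_t}\le\frac{a_t}{\tau_t}+\frac{\eta\, b_t}{1+\iota_t}+\frac{\iota_t(h_t-h_{t+1})}{2\beta_t}. \tag{4.5}$$

*Improvement is bounded by the potential.* Note that $u_{t-1}(x_{t+1})-u_{t-1}(x_t)=a_t-b_t$. The inequality $\Phi_t(x_{t+1})\le\Phi_t(x_t)$ therefore reads
$$U_t(x_{t+1})-\tau_th_{t+1}\le Q_t-\beta_t(a_t-b_t).$$
The left side is at least $Q_{t+1}-a_t$, because $\tau_{t+1}\ge\tau_t$ and $h\ge0$. Hence
$$(\beta_t-1)\,a_t\le Q_t-Q_{t+1}+\beta_tb_t .$$
Multiply by $w_t$. Using $w_t(\beta_t-1)=1/\tau_t$, $w_t\beta_t\le\eta$ and Lemma 4.4, we obtain
$$\frac{a_t}{\tau_t}\le\Psi_t-\Psi_{t+1}+\eta|b_t|. \tag{4.6}$$

*Combining the two bounds.* Let $z=\eta e_t$. By (4.5) and (4.6),
$$\Psi_t-\Psi_{t+1}+\frac{\iota_t(h_t-h_{t+1})}{2\beta_t}\ \ge\
\begin{cases}
m_t-2z\sqrt{m_t}, & \iota_t=0,\\[2pt]
\tfrac12m_t-\tfrac32z\sqrt{m_t}, & \iota_t=1.
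\end{cases}$$
By completing the square, the first expression is at least $m_t/4-\frac43z^2$, and the second is at least $m_t/4-\frac94z^2$. ∎

**Proposition 4.6 (Cumulative movement).** *For every $T\ge1$,*
$$\sum_{t=1}^Tm_t\le34c+9\eta^2\sum_{t=1}^Te_t^2 .$$

*Proof.* Sum Lemma 4.5 over $t$. By Lemma 4.4, the potential terms contribute at most $8c$.

Consider a ramp occupying rounds $r,\dots,r'$, truncated at $T$ if necessary. The weights $1/(2\beta_t)$ decrease and $0\le h\le c$. Summation by parts gives
$$\sum_{t=r}^{r'}\frac{h_t-h_{t+1}}{2\beta_t}\le\frac{h_r}{2\beta_r}\le\frac{c}{2\beta_r}.$$
All ramps together contribute at most $\sum_{k\ge1}c/2^{k+1}=c/2$. Multiplying by four proves the claim. ∎

### 4.4 Prediction Error under Self-play

The game now enters the analysis, and we restore the player index. Facts (F1)–(F4) are stated in Appendix B.

**Lemma 4.7.** *With a separable referee and the entropic regularizer,*
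$$e_{i,1}^2\le\frac14,\qquad e_{i,t}^2\le\frac14\sum_{j\ne i}m_{j,t-1}\quad(t\ge2).$$

*Proof.* For $\Lambda\in\mathcal C_j$, write $\rho_\Lambda^s=(\Lambda\otimes\mathrm{id})(\omega_{j,s})$. The state $\sum_sp_s\,\omega_{j,s}\otimes|s\rangle\langle s|$ extends $\omega_j$. By (F4), it is obtained from $\varphi_j$ by a channel on $X_j'$, and this channel commutes with the action of $\Lambda$. Data processing (F3) gives
$$\sum_sp_s\,D(\rho^s_{\Lambda'}\|\rho^s_\Lambda)\le D(\rho_{\Lambda'}\|\rho_\Lambda). \tag{4.7}$$

Fix $t\ge2$ and $\Lambda,\Lambda'\in\mathcal C_i$. Put $V=\nu_{i,t}-\nu_{i,t-1}$ and
$$A_s=\rho^s_{\Lambda'}-\rho^s_\Lambda,\qquad B_s=\bigotimes_{j\ne i}\rho^s_{\Lambda_{j,t}}-\bigotimes_{j\ne i}\rho^s_{\Lambda_{j,t-1}} .$$
Since $\operatorname{tr}A_s=0$, (2.1) gives
$$V(\Lambda')-V(\Lambda)=\sum_sp_s\operatorname{tr}\big[(R_i-\tfrac12I)(A_s\otimes B_s)\big].$$
We have $\|R_i-\frac12I\|_\infty\le\frac12$. By Hölder and Cauchy–Schwarz,
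$$|V(\Lambda')-V(\Lambda)|\le\frac12\Big(\sum_sp_s\|A_s\|_1^2\Big)^{1/2}\Big(\sum_sp_s\|B_s\|_1^2\Big)^{1/2}.$$

By (F1) and (4.7), the first sum is at most $2D(\rho_{\Lambda'}\|\rho_\Lambda)$. For the second sum, apply (F1) in both directions and average. Additivity (F2) and (4.7) then bound it by $\sum_{j\ne i}m_{j,t-1}$. As $V$ differs from $u_{i,t}-u_{i,t-1}$ by a constant, the bound for $t\ge2$ follows.

For $t=1$, repeat the calculation with $V=\nu_{i,1}$ and $B_s=\bigotimes_{j\ne i}\rho^s_{\Lambda_{j,1}}$, which has trace norm one. ∎

### 4.5 Uniform Movement and Regret under Self-play

**Proposition 4.8 (Path length and regret).** *Let $\lambda\ge1/4$. Suppose all players run Algorithm 1 with admissible regularizers and $\eta=1/(6\sqrt{\lambda n})$. Suppose also that*
$$e_{i,1}^2\le\lambda,\qquad e_{i,t}^2\le\lambda\sum_{j\ne i}m_{j,t-1}\quad(t\ge2).$$
*Then for every $i$ and $T$,*
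$$\sum_{j=1}^n\sum_{t=1}^Tm_{j,t}\le48nc,\qquad \mathrm{Reg}_{i,T}\le16c\sqrt{\lambda n}.$$

*Proof.* Let $P$ denote the double sum, which is finite. The hypothesis gives $\sum_{t\le T}e_{i,t}^2\le\lambda(1+P)$ for each $i$. Summing Proposition 4.6 over the players yields
$$1+P\le1+34nc+9\eta^2\lambda n\,(1+P)\le35nc+\tfrac14(1+P).$$
Thus $1+P\le48nc$. Proposition 4.3 now gives
$$\mathrm{Reg}_{i,T}\le\frac{2c}\eta+24\eta\lambda nc=12c\sqrt{\lambda n}+4c\sqrt{\lambda n}.\qquad∎$$

*Proof of Theorem 2.1.* By Lemmas 4.1 and 4.7, Proposition 4.8 applies with $\lambda=1/4$. This gives $\eta=1/(3\sqrt n)$ and regret at most $8\sqrt n\,c$. The stated choices of $c$ come from Lemma 4.1. The adversarial statement is Theorem D.1. ∎

### 4.6 The Equilibrium Guarantee

*Proof of Corollary 2.4.* If player $i$ switches to a fixed $\Lambda\in\mathcal C_i$, its expected gain is $U_{i,T+1}(\Lambda)/T\le\mathrm{Reg}_{i,T}/T$. ∎

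## 5 Conclusion

General-sum quantum games with a separable referee admit uncoupled dynamics with individual regret $O(\sqrt n\log d)$, the same order that MORM attains in classical games. We have not proved a lower bound. Two further questions remain. The first is whether logarithmic dependence on $d$ is possible with entangled questions, where Remark C.2 shows that our entropic estimate fails. The second is whether a comparable rule gives constant regret against deviations that apply a channel to the recommended state.

## Appendix A. Related Work

The closest work is Soleymani and Piliouras (2026). Three ingredients here are theirs: a correction whose strength does not decay, a nonnegative potential that pays for movement, and the use of product structure to obtain $\sqrt n$. They also note that their correction is a first-order form of an exponential one. Our potential, the ramp schedule and Lemma 4.5 replace their coordinatewise estimates.

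Slowing a learner when its regret is negative is the principle of Cautious Optimism (Soleymani et al., 2025a,b). Using a larger rate for the optimistic step than for the update appears in Hsieh et al. (2022) and Fasoulakis et al. (2022). The feedback between movement and prediction error goes back to Rakhlin and Sridharan (2013) and Syrgkanis et al. (2015). Anagnostides et al. (2022) and Farina et al. (2022) derived path-length bounds from nonnegative notions of regret.

For Optimistic Hedge, Daskalakis et al. (2021) proved polylogarithmic regret and Ha (2026) proved a horizon-independent bound. Ha and Luo (2026) obtained constant regret for a cautiously adaptive variant. Restricted to diagonal matrices, (2.3) is also an adaptive variant of Optimistic Hedge. We claim no new order of regret in that case.

On the quantum side, Jain and Watrous (2009) and Gutoski and Wu (2013) used matrix multiplicative weights to solve zero-sum refereed games in parallel. Su et al. (2026) give lower bounds for optimistic matrix methods in zero-sum games. Quantum correlated equilibria, which allow a player to apply a channel to its recommendation, were studied by Zhang (2012). Lin et al. (2024) and Sarkar (2026) consider the associated regret, which is stronger than the external regret studied here.

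## Appendix B. The Entropic Regularizer

We use the following standard facts; see Watrous (2018, Chapters 2 and 5).

- **(F1) Pinsker.** $\|\rho-\sigma\|_1^2\le2D(\rho\|\sigma)$.
- **(F2) Additivity.** $D(\rho\otimes\rho'\|\sigma\otimes\sigma')=D(\rho\|\sigma)+D(\rho'\|\sigma')$.
- **(F3) Data processing.** $D$ does not increase when one channel is applied to both arguments. It is also lower semicontinuous.
- **(F4) Extensions.** If $\varphi$ on $X\otimes X'$ purifies $\omega_X$, every state with marginal $\omega_X$ is obtained from $\varphi$ by a channel on $X'$.
- **(F5) Subadditivity and Araki–Lieb.** $|S(\rho_{AB})-S(\rho_B)|\le\log\dim A$.

*Proof of Lemma 4.1.* Since $\omega_i\succ0$, the affine map $\Lambda\mapsto\rho_\Lambda$ is injective. We may therefore work on its compact convex image $\mathcal K$. Let $\sigma$ maximize $f=W+S$ on $\mathcal K$, and let $\rho\in\mathcal K$. For $0<\theta<1$, put $\sigma_\theta=(1-\theta)\sigma+\theta\rho$. Expanding the definitions gives
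$$S(\sigma_\theta)=(1-\theta)S(\sigma)+\theta S(\rho)+(1-\theta)D(\sigma\|\sigma_\theta)+\theta D(\rho\|\sigma_\theta).$$
Consequently,
$$f(\sigma)\ge f(\sigma_\theta)\ge(1-\theta)f(\sigma)+\theta f(\rho)+\theta D(\rho\|\sigma_\theta).$$
Thus $f(\sigma)-f(\rho)\ge D(\rho\|\sigma_\theta)$. Letting $\theta\to0$ and using lower semicontinuity proves (4.1). Uniqueness follows from (F1).

The marginal of $\rho_\Lambda$ on $X_i'$ does not depend on $\Lambda$ and has entropy $S(\omega_i)$. By (F5), $|S(\rho_\Lambda)-S(\omega_i)|\le\log d$, so $h_i\le2\log d$. In a state game, $0\le S(\rho_\Lambda)\le\log d$. ∎

*Proof of Corollary 2.3.* For part 1, the entropy of a state is at most that of its diagonal. A distribution on the nonnegative integers with mean at most $E$ has entropy at most
$$(E+1)\log(E+1)-E\log E\le1+\log(1+E).$$
Apply Theorem 2.1 with this last value as $c$.

For part 2, implement the referee's operations by isometries. Let $Y_i$ be everything the referee holds from interview $i$ when it ends. A strategy of player $i$ induces a channel from $X_i$ to $Y_i$. Strategies are represented by a compact convex set of operators on which this channel depends linearly (Gutoski and Watrous, 2007). The induced set $\mathcal C_i$ is therefore compact and convex.

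Implement the player's operations by isometries as well. Its final memory then purifies $\rho_\Lambda$. The memory starts with entropy zero, and by (F5) each exchanged qubit changes this entropy by at most $\log2$. Hence $0\le S(\rho_\Lambda)\le q\log2$, and Theorem 2.1 applies with $c=q$. ∎

## Appendix C. Prediction Error with Entangled Questions

Let $\Theta$ be a Hermiticity-preserving map from operators on $X_i$ to operators on $Y_i$. Define $\Theta^*$ by $\operatorname{tr}[B\,\Theta(Z)]=\operatorname{tr}[\Theta^*(B)Z]$. Fix an orthonormal basis of $Y_i$, put $A_{ab}=\Theta^*(|a\rangle\langle b|)$, and define
$$\|\Theta\|_i^2=\sum_{a,b}\operatorname{tr}(\omega_iA_{ab}^\dagger A_{ab})=\sum_{a,b}\operatorname{tr}(\omega_iA_{ab}A_{ab}^\dagger).$$
The two sums agree because $A_{ab}^\dagger=A_{ba}$. Since $\omega_i\succ0$, this is a Euclidean norm.

The **quadratic regularizer** is $h_i(\Lambda)=\frac12\|\Lambda\|_i^2$. By strong convexity, it is admissible with $\mathsf D(\Lambda'\|\Lambda)=\frac12\|\Lambda'-\Lambda\|_i^2$.

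For a channel, $\Lambda^*$ is unital and completely positive. The Kadison–Schwarz inequality $\Lambda^*(B)^\dagger\Lambda^*(B)\preceq\Lambda^*(B^\dagger B)$ gives $A_{ab}^\dagger A_{ab}\preceq\Lambda^*(|b\rangle\langle b|)$. Summing over $a$ and $b$ shows that $h_i\le d/2$.

**Lemma C.1.** *For any $\omega$, with the quadratic regularizer,*
$$e_{i,1}^2\le\frac{d^2}4,\qquad e_{i,t}^2\le\frac{nd^2}{4}\sum_{j\ne i}m_{j,t-1}\quad(t\ge2).$$

*Proof.* Extend $\mathcal U_i$ multilinearly. Let $\Theta_i$ and $\Theta_j$ be differences of channels of two distinct players, and fix channels for all the others. We claim that
$$|\mathcal U_i(\Theta_i,\Theta_j,\Lambda_{-i,-j})|\le\frac d2\,\|\Theta_i\|_i\,\|\Theta_j\|_j . \tag{C.1}$$

Since $\Theta_i^*(I)=0$, we may replace $R_i$ by $R_i-\frac12I$. Apply the adjoints of the fixed channels to this operator. The result has operator norm at most $\frac12$, and we write it in blocks as
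$$R=\sum_{a,b,k,l}|a\rangle\langle b|\otimes|k\rangle\langle l|\otimes R_{ak,bl}.$$
Let $\psi$ be a unit vector purifying $\omega$. Put $A_{ab}=\Theta_i^*(|a\rangle\langle b|)$ and $v_{kl}=\Theta_j^*(|k\rangle\langle l|)\,\psi$, with identity factors omitted. Then
$$\mathcal U_i(\Theta_i,\Theta_j,\Lambda_{-i,-j})=\sum_{a,b}\Big\langle A_{ab}^\dagger\psi,\ \sum_{k,l}R_{ak,bl}\,v_{kl}\Big\rangle,\qquad \sum_{a,b}\|A_{ab}^\dagger\psi\|^2=\|\Theta_i\|_i^2 .$$
For fixed $b$ and $k$, the block matrix $(R_{ak,bl})_{a,l}$ is a submatrix of $R$, so its norm is at most $\frac12$. Cauchy–Schwarz over $k$ gives
$$\sum_{a,b}\Big\|\sum_{k,l}R_{ak,bl}v_{kl}\Big\|^2\le d\sum_{b,k}\sum_a\Big\|\sum_lR_{ak,bl}v_{kl}\Big\|^2\le\frac d4\sum_{b,k,l}\|v_{kl}\|^2\le\frac{d^2}4\|\Theta_j\|_j^2 .$$
Cauchy–Schwarz over $(a,b)$ now proves (C.1).

Change the opponents' channels from round $t-1$ to round $t$ one at a time. Since $m_{j,t-1}=\|\Lambda_{j,t}-\Lambda_{j,t-1}\|_j^2$, (C.1) gives
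$$e_{i,t}\le\frac d2\sum_{j\ne i}\sqrt{m_{j,t-1}} .$$
Squaring and applying Cauchy–Schwarz proves the bound for $t\ge2$.

For $t=1$, absorb all the opponents' channels into $R=\sum_{a,b}|a\rangle\langle b|\otimes R_{ab}$. There are at most $d^2$ blocks, each of norm at most $\frac12$. Hence $\big|\sum_{a,b}\langle A_{ab}^\dagger\psi,R_{ab}\psi\rangle\big|\le\frac d2\|\Theta_i\|_i$. ∎

*Proof of Theorem 2.2.* Apply Proposition 4.8 with $\lambda=nd^2/4$ and $c=d/2$. Then $\eta=1/(3nd)$ and $16c\sqrt{\lambda n}=4nd^2$. ∎

**Remark C.2.** Lemma 4.7 can fail without separability. Let two players receive the halves of $\sqrt{1-p}\,|00\rangle+\sqrt p\,|11\rangle$. Player $j$ applies a phase flip with probability $(1-y_j)/2$ and returns the qubit. The observable $\frac12(I+\sigma_x\otimes\sigma_x)$ pays $\frac12+\sqrt{p(1-p)}\,y_1y_2$. As $p\to0$, its mixed difference over $y_1,y_2\in\{0,\frac12\}$ has order $\sqrt p$, while the relative entropies involved are $O(p\log(1/p))$.

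## Appendix D. Adversarial Regret with a Safeguard

Following the monitoring approach of Syrgkanis et al. (2015) and Daskalakis et al. (2021), the player checks a condition that always holds in self-play. It runs Algorithm 1 with the entropic regularizer until the first round $t_0$ in which $\mathrm{Reg}_{t_0}>8\sqrt n\,c$. In every later round it plays the maximizer of
$$U_t+u_{t-1}-\tau_t'\,h,\qquad \tau_t'=\sqrt{t/c}.$$
Only the two scalar coefficients change, and the cumulative utility is kept.

**Theorem D.1 (Adversarial regret).** *For any adaptive sequence $\nu_t(\Lambda)=\operatorname{tr}(N_t\rho_\Lambda)$ with $0\preceq N_t\preceq I$, and every $T\ge1$, the safeguarded rule satisfies*
$$\mathrm{Reg}_T\le8\sqrt n\,c+1+2\sqrt{cT}.$$
*In self-play with a separable referee, the safeguard is never triggered.*

By (F4), any behavior of the opponents produces utilities of this form.

*Proof.* Regret increases by at most one per round, so $\mathrm{Reg}_T\le8\sqrt n\,c+1$ for $T\le t_0$.

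Now let $T>t_0$. By (4.3), $G(U_{t_0+1},\tau'_{t_0+1})\le8\sqrt n\,c+1$. By (F1), $e_t\le\|N_t-N_{t-1}\|_\infty\le1$. Apply Lemma 4.2 with $\beta=1$ in rounds $t_0+1,\dots,T$. Since $\tau_t'$ is increasing,
$$G(U_{T+1},\tau_T')\le8\sqrt n\,c+1+\sum_{t=1}^T\frac1{2\tau_t'}\le8\sqrt n\,c+1+\sqrt{cT}.$$
Adding $c\tau_T'=\sqrt{cT}$, as in (4.3), proves the bound.

In self-play, the safeguarded and unsafeguarded runs agree through the first round in which some player's threshold is exceeded. By Proposition 4.8 and Lemma 4.7, there is no such round. ∎
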